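\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\pt}{\partial_t}
\newcommand{\pz}{\partial_z}
\newcommand{\Om}{\Omega_\eta}
\newcommand{\Op}{\Omega_\eta^+}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Viscosity alone prevents resonance in fluid-plate interaction}
\author{Claude}
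\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clamped elastic plate closes a container filled with a three-dimensional Navier--Stokes fluid. The fluid domain moves with the plate, and the plate has no damping of its own. We show that the viscosity of the fluid rules out resonance for forces of any size and any period. If the container is infinitely deep, or deep enough compared with the data, every time-periodic force admits a time-periodic weak solution without contact, and the energy of every weak solution is eventually bounded in terms of the force alone. In a container of arbitrary depth, the same bound holds as long as the plate keeps its distance from the bottom. The proof rests on an inequality which bounds the velocity of the plate by the viscous dissipation, with a constant independent of the shape of the plate and of the depth.
\end{abstract}

\section{Introduction}

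An undamped elastic plate driven at one of its natural frequencies oscillates with growing amplitude. We ask whether coupling to a viscous incompressible fluid is enough to prevent this. Celik and Kyed \cite{CK} obtained a time-periodic response of such a system under three restrictions: the force is small, the plate carries an additional Kelvin--Voigt damping, and the container is a periodic cell. Here we take a container with rigid walls, remove the damping from the plate, and admit forces of any size. We prove that a periodic response exists and also that all other motions stay bounded. The only requirement is enough room below the plate, and some requirement of this kind is necessary.

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and let $d\in(0,\infty]$ be the depth of the container. Points of the cylinder $Z:=\omega\times(-d,\infty)$ are written $(x,z)$, and vector fields are written $u=(u',u_3)$. If the plate has vertical displacement $\eta$, the regions below and above it are
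\[
\Om:=\{(x,z)\in Z\mid z<\eta(x)\},\qquad \Op:=\{(x,z)\in Z\mid z>\eta(x)\}.
\]
The fluid occupies $\Om$. The rigid boundary $\Sigma$ consists of the walls $\partial\omega\times(-d,0)$ and, if $d<\infty$, the bottom $\omega\times\{-d\}$. With the stress tensor $\mathrm T(u,p):=\nabla u+\nabla u^\top-pI$ and $N:=(-\nabla\eta,1)$, the equations of motion are
\begin{equation}\label{system}
\left\{\begin{aligned}
\pt^2\eta+\Delta^2\eta+\Pi'(\eta)&=h-e_3\cdot\big(\mathrm T(u,p)N\big)_{|z=\eta}&&\text{in }\omega,\\
\pt u-\Delta u+(u\cdot\nabla)u+\nabla p&=f&&\text{in }\Omega_{\eta(t)},\\
\Div u&=0&&\text{in }\Omega_{\eta(t)},\\
u(t,x,\eta(t,x))&=\pt\eta(t,x)\,e_3&&\text{in }\omega,\\
u&=0&&\text{on }\Sigma,\\
\eta=\partial_\nu\eta&=0&&\text{on }\partial\omega,\\
\textstyle\int_\omega\eta\,dx&=0.
\end{aligned}\right.
\end{equation}
All material constants are set to $1$. Other positive values, such as an arbitrarily small viscosity, change only the constants in our estimates.

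We write $\norm{\cdot}$ for the norm of $L^2(\omega)$, $L^2_0(\omega)$ for the functions with mean zero, and $\cH:=H^2_0(\omega)\cap L^2_0(\omega)$ with norm $\norm{\Delta\,\cdot}$. The Kirchhoff--Love plate corresponds to $\Pi=0$. Since the deflections will be large, we allow any additional elastic energy $\Pi\in C^2(\cH)$ such that
\begin{equation}\label{Pi}
0\le\Pi(\eta)\le\langle\Pi'(\eta),\eta\rangle,\qquad
\eta_n\rightharpoonup\eta\text{ in }\cH\ \Longrightarrow\ \Pi'(\eta_n)\to\Pi'(\eta)\text{ in }\cH^*.
\end{equation}
This covers tension and gravity, the term $\int_\omega|\nabla\eta|^4$ of the nonlinear Koiter plate \cite{Mi}, and the Berger and von K\'arm\'an energies without prestress \cite{CL}. None of our constants depends on $\Pi$.

The forces $h(t,x)$ and $f(t,x,z)$ are given on $\omega$ and $Z$, for $t\in\R$ or $t\ge0$. We measure them by
\[
F(t):=\norm{h(t)}+\int_{-d}^\infty\norm{f(t,\cdot,z)}\,dz,\qquad K^2:=\sup_t\int_t^{t+1}F(\tau)^2\,d\tau ,
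\]
and always assume $K<\infty$. For a $T$-periodic force this just means $F\in L^2(0,T)$. The energy, the dissipation and the power of the forces are
\begin{gather*}
E:=\frac12\int_{\Om}|u|^2+\frac12\norm{\pt\eta}^2+\frac12\norm{\Delta\eta}^2+\Pi(\eta),\\
D:=\int_{\Om}|\nabla u|^2,\qquad P:=\int_{\Om}f\cdot u+\int_\omega h\,\pt\eta .
\end{gather*}
Weak solutions are defined in Section \ref{sec:prelim}. They satisfy an energy inequality and do not touch the bottom. Our main results are the following two theorems, in which $C_0$ and $c_0$ are positive constants that depend only on $\omega$.

\begin{thm}\label{thm:periodic}
Let $T>0$ and let $(f,h)$ be $T$-periodic. If $d=\infty$, or more generally if $d\ge C_0(1+K^2)$, then \eqref{system} has a $T$-periodic weak solution. It satisfies $\eta\ge-d+1$ and
\[
E(t)\le C_0(K^2+K^4)\qquad\text{for a.e. }t .
\]
\end{thm}

The existence of one periodic motion does not exclude unbounded ones, as is stressed in \cite{MM}. The second theorem does, and it does not require periodic forces.

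\begin{thm}\label{thm:bounded}
Let initial data with finite energy $E_0$ be given. Assume $d=\infty$, or more generally $d\ge C_0(1+K^2+\sqrt{E_0})$. Then \eqref{system} has a weak solution on $[0,\infty)$. Every weak solution with these data, on any interval $[0,T_*)$, satisfies $\eta\ge-d+1$ and, for a.e. $t$,
\begin{equation}\label{decay}
E(t)\le C_0E_0\exp\Big(-c_0\,\frac{(t-C_0\sqrt{E_0})_+}{1+K^2}\Big)+C_0(K^2+K^4).
\end{equation}
\end{thm}

For $d=\infty$ there is thus no restriction on the force, the period or the initial energy. The bounds do not depend on the period except through $K$, and the displacement may be arbitrarily large compared with the width of the container. In a shallow container a large load can press the plate onto the bottom. The next theorem says that nothing else can go wrong.

\begin{thm}\label{thm:anydepth}
Let $d\in(0,\infty]$ be arbitrary, $0<a\le1$ and $a<d$. The following holds with constants $C_0,c_0$ that depend only on $\omega$ and $a$.
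\begin{itemize}
\item[(i)] Every weak solution on $[0,T_*)$ with $\eta\ge-d+a$ satisfies \eqref{decay}.
\item[(ii)] Let $(f,h)$ be $T$-periodic. There are $\alpha\in(0,1]$ and a $T$-periodic weak solution for the forces $(\alpha f,\alpha h)$ with $\eta\ge-d+a$ and $E\le C_0(K^2+K^4)$, such that $\alpha=1$ or $\min\eta=-d+a$.
\end{itemize}
\end{thm}

All three results come from one inequality. Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ on $\omega$. Let $\cV_\eta$ be the space of pairs $(u,\zeta)$ in which $u$ is a solenoidal $H^1$ field on $\Om$ that vanishes on $\Sigma$ and equals $\zeta e_3$ on the plate. We continue $u$ by $\zeta e_3$ above the plate; see Section \ref{sec:prelim}.

\begin{thm}\label{thm:damping}
Let $d\in(0,\infty]$ and let $\eta\in C(\overline\omega)$ satisfy $\eta>-d$ and $\eta_{|\partial\omega}=0$. For all $(u,\zeta)\in\cV_\eta$,
\begin{equation}\label{damping}
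\norm{\zeta}^2\le\frac1{\sqrt\lambda}\int_{\Om}|\nabla u|^2,\qquad
\sup_{z>-d}\norm{u(\cdot,z)}^2\le\frac2{\sqrt\lambda}\int_{\Om}|\nabla u|^2 .
\end{equation}
\end{thm}

The constants in \eqref{damping} do not depend on $\eta$ or $d$. This is what makes large forces accessible. Suppose that $|\eta|\le\ell$. The usual trace estimate, obtained by integrating along vertical lines, loses a factor $\ell$. With it, the mean kinetic energy of a periodic motion is bounded only by a multiple of $\ell^3K^2$. As $\norm{\eta}_\infty^2$ may be comparable to $E$, such a bound cannot be closed for large $K$. With \eqref{damping} we obtain $E\le C\ell K^2$, which closes for every $K$. We then construct solutions from a penalized Galerkin system that inherits \eqref{damping}, in a single passage to the limit.

Two limitations should be stated. The depth must grow at least linearly in $K$ (Remark \ref{rem:depth}), and we do not know whether the quadratic growth in Theorem \ref{thm:periodic} is optimal. Also, we make no claim about uniqueness or regularity of the solutions.

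Weak solutions of the initial-value problem were constructed, up to contact, in \cite{CDEG,Gr}. For global solutions without contact see \cite{GH,Liu} in two dimensions and \cite{BKLM1} in three. Exponential decay of small strong solutions with a damped plate is shown in \cite{BKLM2}. Time-periodic strong solutions with structural damping and small data are due to \cite{Ca,CK}, and \cite{KMNT} treats a compressible fluid with a viscoelastic beam. The closest earlier work is that of M\^indril\u a and Schwarzacher \cite{MS1,MS2} and M\^indril\u a \cite{Mi}. They construct periodic weak solutions without structural damping when the force is small in relation to the stiffness, with constants that depend on the container, the period and an assumed bound for the displacement. For a spring-mounted rigid body, periodic solutions exist for data of any size \cite{BG}. For linearized flow in a fixed domain, Chueshov and Ryzhkova \cite{CR} proved that the fluid alone makes the system dissipative. Resonance in linear partially dissipative systems is analyzed in \cite{GMZZ,MSW}.

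We borrow several devices. Testing with a solenoidal extension of the displacement is the key step of \cite{MS1}; see also \cite{CR}. The continuation of the velocity above the plate and its vertical compression go back to \cite{CDEG,Gr}. A fixed-point argument for the coupled Galerkin system is used in \cite{Mi}, and penalization of the solid region in \cite{SST}. Our compactness argument is in the spirit of \cite{RS}, and strong convergence of the bending energy was obtained for shells in \cite{MR}. Theorem \ref{thm:damping}, and the bounds for large forces that follow from it, appear to be new.

\section{Preliminaries}\label{sec:prelim}

The symbols $\nabla'$ and $\Div'$ refer to the horizontal variables. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\omega$ and on the gap $a$. We fix $c_*$ with $\norm{\eta}_\infty^2\le \frac{c_*}2\norm{\Delta\eta}^2$ on $\cH$, so that $\norm{\eta}_\infty^2\le c_*E$. By \eqref{Pi}, $\Pi(0)=0$, $\Pi'$ is bounded on bounded sets, and $\Pi$ is weakly sequentially continuous.

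\subsection{Weak solutions}

Let $\eta\in C(\overline\omega)$ with $\eta>-d$ and $\eta_{|\partial\omega}=0$. The graph of $\eta$ need not be Lipschitz, so we express the no-slip condition through the continuation of $u$. We say that $(u,\zeta)\in\cV_\eta$ if $\zeta\in L^2_0(\omega)$ and $u:Z\to\R^3$ satisfies
\begin{gather*}
u=\zeta e_3\text{ in }\Op,\qquad u'\in H^1_0(Z)^2,\qquad \pz u_3\in L^2(Z),\qquad \Div u=0\text{ in }Z,\\
u_3\in H^1(\Om),\qquad u_3=0\text{ on }\Sigma .
\end{gather*}
The trace on $\Sigma$ is taken in the Lipschitz domains $\Omega_g$, where $g$ is smooth and $-d<g<\eta$ on $\overline\omega$. Since $u$ is absolutely continuous on almost every vertical line, $u(x,\eta(x))=\zeta(x)e_3$.

Given $\eta$, $u$ and $\zeta$, we set
\begin{align*}
M(\varphi,\xi)&:=\int_{\Om}u\cdot\varphi+\int_\omega\zeta\xi,\qquad
A(\eta,\xi):=\int_\omega\Delta\eta\,\Delta\xi+\langle\Pi'(\eta),\xi\rangle,\\
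G(\varphi,\xi)&:=\int_{\Om}\big((u\cdot\nabla)u\cdot\varphi+\nabla u:\nabla\varphi-f\cdot\varphi\big)-\int_\omega(\zeta^2+h)\,\xi .
\end{align*}
Let $I=\R$ or $I=[0,T_*)$. A \emph{test pair} $(\varphi,\xi)$ vanishes outside a compact subset of $I$ and has the following properties. The function $\xi$ belongs to $C(I;\cH)\cap H^1(I;L^2(\omega))$. The field $\varphi$ is bounded and solenoidal, vanishes on $\partial Z$, and equals $\xi e_3$ in $\Omega^+_{\eta(t)}$. On each $Z_r:=Z\cap\{z<r\}$ it belongs to $C(I;H^1(Z_r))\cap H^1(I;L^2(Z_r))$.

\emph{Initial data} are $\eta_0\in\cH$ with $\eta_0>-d$, $\eta_1\in L^2_0(\omega)$ and $u_0\in L^2(\Omega_{\eta_0})^3$. We continue $u_0$ by $\eta_1e_3$ above the plate and by $0$ outside $Z$, and require the result to be solenoidal in $\R^3$. We write $E_0$ and $M_0$ for $E$ and $M$ evaluated at the data.

\begin{defn}\label{def:weak}
A pair $(u,\eta)$ is a \emph{weak solution} on $I$ if, with $\zeta:=\pt\eta$:
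\begin{itemize}
\item[(i)] $\eta\in L^\infty_{\rm loc}(I;\cH)\cap W^{1,\infty}_{\rm loc}(I;L^2(\omega))\subset C(I\times\overline\omega)$, $\eta>-d$, $(u,\zeta)(t)\in\cV_{\eta(t)}$ for a.e. $t$, $E\in L^\infty_{\rm loc}(I)$ and $D\in L^1_{\rm loc}(I)$.
\item[(ii)] For all test pairs,
\begin{equation}\label{weak}
\int_I\big(-M(\pt\varphi,\pt\xi)+G(\varphi,\xi)+A(\eta,\xi)\big)\,dt=M_0(\varphi(0),\xi(0)).
\end{equation}
If $I=\R$, the right-hand side is replaced by $0$.
\item[(iii)] There is a locally integrable function $\sE:I\to[0,\infty)$ with $\sE\ge E$ a.e. such that, with $\sD:=D+2\lambda(\sE-E)$,
\begin{equation}\label{energy}
\sE(t)+\int_s^t\sD\,d\tau\le\sE(s)+\int_s^tP\,d\tau\qquad\text{for all }s<t\text{ in }I .
\end{equation}
\end{itemize}
If $I=[0,T_*)$, we require $\eta(0)=\eta_0$ and $\sE(0)=E_0$. The solution is $T$-periodic if $u$, $\eta$ and $\sE$ are.
\end{defn}

Formulation \eqref{weak} is that of \cite{CDEG,Gr}. With $\sE=E$ a.e., condition (iii) is the usual strong energy inequality, so our bounds apply to all solutions that satisfy it. The solutions we construct have $\sE=E$ a.e. if $d<\infty$. For $d=\infty$ the difference $\sE-E$ accounts for energy lost at infinite depth in the approximation; compare the dissipation defect in \cite{FGSW}.

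By \eqref{energy}, $\sE-\int P$ is nonincreasing. Hence
\begin{equation}\label{onesided}
\sE(t+)\le\sE(t)\le\sE(t-),\qquad\text{and so}\qquad\norm{\eta(t)}_\infty^2\le c_*\sE(t)\quad\text{for every }t\in I .
\end{equation}

\subsection{Lifting and density}

Let $\cD:=C_0^\infty(\omega)\cap L^2_0(\omega)$. The Bogovski\u\i{} operator $\cB:\cD\to C_0^\infty(\omega)^2$ is linear and satisfies $\Div'\cB\xi=\xi$ and $\norm{\cB\xi}_{H^{m+1}}\le C\norm{\xi}_{H^m}$ for $m=0,1$; see \cite[Theorem III.3.3]{Ga}. We extend it by continuity.

Fix $a$ as in Theorem \ref{thm:anydepth} and a number $\ell\ge1$, and put
\[
b:=\min\{\ell,d-a\},\qquad Q:=\omega\times(-d,-b).
\]
We call $\eta$ \emph{confined} if $-b\le\eta\le\ell$, that is, if $\norm\eta_\infty\le\ell$ and $\eta\ge-d+a$. Let $\chi(z)$ be smooth and nondecreasing, with $\chi=0$ for $z\le-b-\frac{2a}3$, $\chi=1$ for $z\ge-b-\frac a3$, and $|\chi'|+|\chi''|\le C$. The lifting
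\[
\cL\xi:=\big(-\chi'(z)\,\cB\xi(x),\ \chi(z)\,\xi(x)\big)
\]
is solenoidal and equals $\xi e_3$ for $z\ge-b$. For confined $\eta$ and $\xi\in\cH$,
\begin{equation}\label{lifting}
\begin{gathered}
\norm{\cL\xi}_{L^2(\Om)}\le C\ell^{1/2}\norm\xi,\qquad
\norm{\nabla\cL\xi}_{L^2(\Om)}\le C\ell^{1/2}\norm{\nabla\xi},\\
\sup_z\norm{\cL\xi(\cdot,z)}\le C\norm\xi,\qquad
\norm{\cL\xi}_{L^4(Q)}\le C\norm\xi_\infty,\qquad \norm{\cL\xi}_\infty\le C\norm{\Delta\xi}.
\end{gathered}
\end{equation}
The first and third bounds hold for all $\xi\in L^2_0(\omega)$.

Let $(\xi_j)\subset\cD$ be a sequence that is dense in $\cH$, and hence in $L^2_0(\omega)$. For each finite union of closed rational cubes in $Z$, choose a countable $C^1$-dense subset of the smooth solenoidal fields supported in it. Arrange all these fields in a sequence $(\psi_j)$. We call $(\cL\xi_j,\xi_j)$ and $(\psi_j,0)$ the \emph{basic pairs}. The former are \emph{admissible} for every confined $\eta$, and the latter are admissible for $\eta$ if $\supp\psi_j\subset\Om$.

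\begin{lem}[Density]\label{lem:density}
Let $\eta\in\cH$ be confined. Suppose $\psi\in L^2(Z)^3$ vanishes in $\Op$ and its extension by zero is solenoidal in $\R^3$. Then $\psi$ is an $L^2$ limit of fields $\psi_j$ supported in $\Om$. Moreover, if $(u,\zeta)\in\cV_\eta$ and $M$ vanishes on all admissible basic pairs, then $(u,\zeta)=0$.
\end{lem}

\begin{proof}
Let $g>-d$ be smooth on $\overline\omega$. If $d<\infty$, then $\Omega_g$ is a bounded Lipschitz domain. It is classical that smooth, compactly supported solenoidal fields in $\Omega_g$ are $L^2$-dense among the $L^2$ fields with solenoidal zero extension, and $H^1$-dense among the solenoidal fields in $H^1_0(\Omega_g)^3$; see \cite[Sections III.2 and III.4]{Ga}. Both facts extend to $d=\infty$. Indeed, $\psi_3(\cdot,z)$ has mean zero for such a field $\psi$. If $\theta(z)$ is a cut-off function that vanishes for $z<-r-1$ and equals $1$ for $z>-r$, then $\theta\psi-\theta'\,(\cB\psi_3(\cdot,z),0)$ is solenoidal and tends to $\psi$ in the respective norm as $r\to\infty$.

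For $0<\delta\le a/3$ define the vertical compression
\[
(S_\delta\psi)(x,z):=\big((1+\delta\chi'(z))\,\psi',\ \psi_3\big)\big(x,z+\delta\chi(z)\big).
\]
It preserves solenoidality and converges strongly to the identity in $L^2(Z)$ and in $H^1_0(Z)$ as $\delta\to0$. If $\psi=0$ for $z>\eta(x)$, then $S_\delta\psi=0$ for $z>\eta(x)-\delta$. Choosing $g$ with $\eta-\delta<g<\eta$ proves the first assertion.

For the second, apply the first to $\psi:=u-\cL\zeta$. It shows that $(u,\zeta)$ is a limit in $L^2(\Om)^3\times L^2(\omega)$ of linear combinations of admissible basic pairs. Hence $M(u,\zeta)=0$.
\end{proof}

\begin{lem}[Test pairs]\label{lem:test}
Let $(u,\eta)$ satisfy Definition \ref{def:weak}(i), with $\eta(t)$ confined for all $t$. Suppose \eqref{weak} holds for all products of a function $\theta\in C^1_0(I)$ with a basic pair that is admissible for every $t\in\supp\theta$. Then \eqref{weak} holds for all test pairs.
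\end{lem}

\begin{proof}
Let $(\varphi,\xi)$ be a test pair. Mollifying in time, after reflection at $t=0$, we approximate $\xi$ in $C(I;\cH)\cap H^1(I;L^2(\omega))$ by finite sums $\sum\theta_j(t)\xi_j$. By \eqref{lifting}, equation \eqref{weak} holds for $(\cL\xi,\xi)$.

It remains to treat $(\psi,0)$ with $\psi:=\varphi-\cL\xi$. This field is bounded, vanishes above the plate and lies in $C(I;H^1_0(Z))\cap H^1(I;L^2(Z))$. The fields $S_\delta\psi$ converge to $\psi$ in this space and are uniformly bounded, and $(u\cdot\nabla)u$ is integrable. So it suffices to treat $S_\delta\psi$. By a partition of unity in time we may assume that $S_\delta\psi$ is supported in an interval $J$ on which $\eta(t)-\delta<g<\eta(t)$ for one smooth $g$. Since $u\in L^2(J;H^1(\Omega_g))$, all terms of \eqref{weak} are continuous on $C(J;H^1_0(\Omega_g))\cap H^1(J;L^2(\Omega_g))$. In this space $S_\delta\psi$ is a limit of finite sums $\sum\theta_j(t)\psi_j$ with $\supp\psi_j\subset\Omega_g$, by the $H^1$-density recalled in the previous proof.
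\end{proof}

\section{Damping estimates}

We first prove Theorem \ref{thm:damping}. We then derive a decay estimate for confined motions and track its dependence on $\ell$. Finally we show that $\ell$ can be chosen in terms of the data.

\subsection{Velocity of the plate}

\begin{proof}[Proof of Theorem \ref{thm:damping}]
We claim that for every $z_0>-d$
\begin{equation}\label{identity}
\norm{u_3(\cdot,z_0)}^2=2\int_{\Om\cap\{z<z_0\}}u'\cdot\nabla'u_3 .
\end{equation}
The map $z\mapsto u_3(\cdot,z)$ belongs to $H^1(-d,z_0;L^2(\omega))$ and vanishes at $z=-d$, also when $d=\infty$. Since $\Div u=0$,
\[
\norm{u_3(\cdot,z_0)}^2=2\int_{Z\cap\{z<z_0\}}u_3\,\pz u_3=-2\int_{Z\cap\{z<z_0\}}u_3\,\Div'u' .
\]
We wish to integrate by parts in each horizontal slice, where $u'$ vanishes both on the wall and on the plate. To justify this, put $u'_\delta(x,z):=u'(x,z+\delta)$ for $\delta>0$. For a.e. $z$, the function $u'_\delta(\cdot,z)$ lies in $H^1_0(\omega)^2$ and vanishes on $\{\eta<z+\delta\}$, while $u_3(\cdot,z)\in H^1(\{\eta>z\})$. Let $\vartheta$ be Lipschitz on $\overline\omega$, supported in $\{\eta>z\}$, and equal to $1$ on $\{\eta\ge z+\delta/2\}$. Then $\vartheta u_3(\cdot,z)\in H^1(\omega)$, and
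\[
-\int_\omega u_3\Div'u'_\delta\,dx=-\int_\omega\vartheta u_3\Div'u'_\delta\,dx=\int_{\{\eta>z\}}u'_\delta\cdot\nabla'u_3\,dx .
\]
We integrate over $z<z_0$ and let $\delta\to0$. As $u'_\delta\to u'$ in $H^1(Z)$, this gives \eqref{identity}.

Poincar\'e's inequality in the slices yields $\norm{u'}_{L^2(Z)}\le\lambda^{-1/2}\norm{\nabla'u'}_{L^2(\Om)}$. Therefore
\[
\norm{u_3(\cdot,z_0)}^2\le2\lambda^{-1/2}\norm{\nabla'u'}_{L^2(\Om)}\norm{\nabla'u_3}_{L^2(\Om)}\le\lambda^{-1/2}\norm{\nabla u}_{L^2(\Om)}^2 .
\]
For $z_0>\max\eta$ the left-hand side is $\norm\zeta^2$. Finally, $\norm{u'(\cdot,z_0)}^2\le2\norm{u'}_{L^2(Z)}\norm{\pz u'}_{L^2(Z)}$, which is bounded in the same way.
\end{proof}

\begin{rem}
Whatever the shape of the plate, the fluid dissipates at least as much energy as a friction term $\sqrt\lambda\,\pt\eta$ in the plate equation would. For the flat linearized problem, \cite{CK} computes the damping of the fluid in Fourier space. At low frequency it is a friction proportional to the wave number. Inequality \eqref{damping} shows that the friction belonging to the lowest wave number $\sqrt\lambda$ survives arbitrary deformations, up to a numerical factor.
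\end{rem}

\subsection{Confined motions}

The next two lemmas will be applied both to weak solutions and to approximate solutions. We therefore isolate the property they use. Let $\eta\in\cH$ be confined, let $u$ be a field on $Z$ with $u\in H^1(\Om)^3$ and $\pz u\in L^2(Z)^3$, and let $\zeta\in L^2_0(\omega)$. We consider numbers $\sD\ge0$ such that
\begin{equation}\label{control}
\norm{\nabla u}_{L^2(\Om)}^2+\norm{u'}^2_{L^2(\Om)}+\norm u_{L^2(Q)}^2+\sup_z\norm{u(\cdot,z)}^2+\norm{u_3(\cdot,\eta(\cdot))}^2+\norm\zeta^2\le C\sD .
\end{equation}
By Theorem \ref{thm:damping} and Poincar\'e's inequality in the slices, this holds for $(u,\zeta)\in\cV_\eta$ and any $\sD\ge D$.

\begin{lem}[Fluid terms]\label{lem:fluid}
If \eqref{control} holds, then
\begin{align}
&\norm u_{L^2(\Om)}^2+\norm\zeta^2\le C\ell\sD,\qquad |P|\le CF\sD^{1/2},\label{kinetic}\\
&|M(\cL\xi,\xi)|\le C\ell^{1/2}\big(\norm u_{L^2(\Om)}+\norm\zeta\big)\norm\xi&&\text{for }\xi\in L^2_0(\omega),\label{Mest}\\
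&|G(\cL\xi,\xi)|\le C\big(\ell^{1/2}\sD^{1/2}\norm{\nabla\xi}+\sD\norm\xi_\infty+F\norm\xi\big)&&\text{for }\xi\in\cH .\label{Gest}
\end{align}
\end{lem}

\begin{proof}
The set $\Om\setminus Q$ has height at most $2\ell$. So \eqref{kinetic} follows from the bounds on $\norm u_{L^2(Q)}$, $\sup_z\norm{u(\cdot,z)}$ and $\norm\zeta$. Estimate \eqref{Mest} follows from \eqref{lifting}.

In \eqref{Gest}, the viscous term and the forces are bounded by \eqref{lifting}, and $|\int_\omega\zeta^2\xi|\le C\sD\norm\xi_\infty$. We split the convective term at $z=-b$. Below this level $\cL\xi$ is supported in $\omega\times(-b-a,-b)$, where $\norm u_{L^4}\le C\sD^{1/2}$ by Sobolev's inequality. That part is thus at most $C\sD\norm\xi_\infty$. Above this level $\cL\xi=\xi e_3$, and we integrate the vertical derivative exactly:
\[
\int_{\Om\setminus Q}\xi\,u\cdot\nabla u_3=\int_{\Om\setminus Q}\xi\,u'\cdot\nabla'u_3+\frac12\int_\omega\xi\,\big(u_3(x,\eta(x))^2-u_3(x,-b)^2\big)\,dx .
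\]
By \eqref{control}, both terms are at most $C\sD\norm\xi_\infty$.
\end{proof}

\begin{lem}[Decay]\label{lem:decay}
Let $\eta(t)$ be confined for all $t$ in an interval $J$, and let $\zeta=\pt\eta$. Suppose that $\sE$ and $\sD$ satisfy \eqref{energy} on $J$, and that \eqref{control} and $0\le\sE-E\le C\sD$ hold a.e. on $J$. Suppose also that $\Psi:=M(\cL\eta,\eta)$ satisfies, in the sense of distributions,
\begin{equation}\label{virial}
\Psi'=M(\cL\zeta,\zeta)-G(\cL\eta,\eta)-A(\eta,\eta)+\rho,\qquad|\rho|\le C\ell\sD .
\end{equation}
Then there are constants $C_1,c_1>0$, independent of $\ell$ and $d$, such that
\begin{equation}\label{confineddecay}
\sE(t)\le3e^{-c_1(t-s)/\ell}\,\sE(s)+C_1\ell K^2\qquad\text{for all }s<t\text{ in }J .
\end{equation}
These hypotheses hold for every weak solution on every interval on which it is confined.
\end{lem}

\begin{proof}
We take the absolutely continuous representative of $\Psi$. By \eqref{kinetic} and \eqref{Mest}, $|M(\cL\zeta,\zeta)|\le C\ell\sD$. By \eqref{Gest}, $\norm\eta_\infty\le\ell$ and Young's inequality,
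\[
|G(\cL\eta,\eta)|\le\tfrac12\norm{\Delta\eta}^2+C(\ell\sD+F^2).
\]
Moreover $A(\eta,\eta)\ge\norm{\Delta\eta}^2+\Pi(\eta)$ by \eqref{Pi}. The kinetic energy and $\sE-E$ are at most $C\ell\sD$. Hence
\[
\Psi'+\sE\le C(\ell\sD+F^2),
\]
while \eqref{Mest} gives $|\Psi|\le C\ell^{1/2}\sE$ a.e.

Put $\Lambda:=\sE+\varepsilon\ell^{-1}\Psi$. For $\varepsilon$ small, independently of $\ell\ge1$, we have $\frac12\sE\le\Lambda\le\frac32\sE$ a.e. Since $|P|\le\frac12\sD+CF^2$, inequality \eqref{energy} gives, after decreasing $\varepsilon$,
\[
\Lambda(t)-\Lambda(s)\le\int_s^t\Big(-\frac12\sD+C\varepsilon\sD-\frac\varepsilon\ell\sE+CF^2\Big)\le\int_s^t\Big(-\frac{c_1}\ell\Lambda+CF^2\Big)
\]
for all $s<t$, with $c_1:=2\varepsilon/3$. Gronwall's lemma and
\[
\int_s^te^{-c_1(t-\tau)/\ell}F(\tau)^2\,d\tau\le K^2\sum_{j\ge0}e^{-c_1j/\ell}\le C\ell K^2
\]
yield \eqref{confineddecay} for a.e. $s<t$. It follows for all $s<t$ because $\sE(s+)\le\sE(s)$ and $\sE(t)\le\sE(t-)$.

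For a weak solution only \eqref{virial} needs proof. Let $\theta$ be smooth and compactly supported in the interior of $J$, and let $\eta^\delta$ be a mollification of $\eta$ in time. Then $(\theta\cL\eta^\delta,\theta\eta^\delta)$ is a test pair. On $\supp\theta$ we have $\eta^\delta\to\eta$ uniformly and in $L^2(\cH)\cap H^1(L^2(\omega))$. Lemma \ref{lem:fluid} allows us to pass to the limit in \eqref{weak}, which gives \eqref{virial} with $\rho=0$.
\end{proof}

\subsection{Choice of the confinement}

The last term in \eqref{confineddecay} is linear in $\ell$, whereas a displacement of size $\ell$ requires an energy of order $\ell^2$. We can therefore fix $C_2\ge1$ so large that for all $R\ge0$
\begin{equation}\label{ell}
\ell(R):=C_2\big(1+K^2+\sqrt R\big)\qquad\text{satisfies}\qquad c_*\big(3R+C_1\ell(R)K^2\big)\le\tfrac14\ell(R)^2 .
\end{equation}

\begin{lem}[Confinement]\label{lem:confinement}
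Let $\ell=\ell(R)$ and $\sE(s)\le R$. Suppose that $\eta$ is continuous, that $\norm{\eta(t)}^2_\infty\le c_*\sE(t)$ for all $t$, and that \eqref{confineddecay} holds on every interval on which $\norm\eta_\infty\le\ell$. Then $\norm{\eta(t)}_\infty\le\ell/2$ for all $t\ge s$.
\end{lem}

\begin{proof}
By \eqref{ell}, $\norm{\eta(s)}_\infty\le\ell/2$. If $\norm\eta_\infty\le\ell$ on $[s,t]$, then \eqref{confineddecay} and \eqref{ell} give $\norm{\eta(t)}_\infty\le\ell/2$. By continuity, $\norm\eta_\infty$ never reaches $\ell$.
\end{proof}

\section{Approximate system}

In this section $a$ and $\ell$, and with them $b$ and $\cL$, are fixed.

\subsection{Penalized Galerkin equations}

Let $H_n:=\operatorname{span}\{\xi_1,\dots,\xi_n\}$ and $W_n:=\operatorname{span}\{\psi_1,\dots,\psi_n\}$. These spaces do not depend on the position of the plate. Choose $\kappa_n\ge1$ such that
\[
\norm{\nabla\xi}_\infty\le\kappa_n\norm\xi_\infty,\qquad2\int_U|v||\nabla\xi|\le\kappa_n\norm v_{L^2(U)}\norm\xi
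\]
for all $\xi\in H_n$, $v\in W_n$ and measurable $U\subset Z$. This is possible because the fields in $W_n$ are supported in one bounded set. Put $k_n:=n^4(1+\kappa_n\ell)^4$. Let $f_n$ be a mollification in $z$ of $f$, extended by zero. It does not increase $F$, and $f_n\to f$ in $L^2_{\rm loc}(I;L^1_zL^2_x)$.

For $y=(v,\zeta)$ and $\tilde y=(\psi,\xi)$ in $W_n\times H_n$ we write $u:=v+\cL\zeta$ and $\varphi:=\psi+\cL\xi$. For any $\eta\in H_n$ we define
\begin{align*}
\mathfrak m_\eta(y,\tilde y)&:=\int_{\Om}u\cdot\varphi+\int_{\Op}v\cdot\psi+\int_\omega\zeta\xi,\\
\mathfrak d_\eta(y,\tilde y)&:=\int_{\Om}\nabla u:\nabla\varphi+\int_{\Op}\big(\nabla v:\nabla\psi+k_n\,v\cdot\psi\big),\\
\mathfrak c_\eta(y,\tilde y)&:=\frac12\int_{\Om}\big((u\cdot\nabla)u\cdot\varphi-(u\cdot\nabla)\varphi\cdot u\big)-\frac12\int_\omega\zeta\,(u\cdot\varphi-v\cdot\psi)_{|z=\eta},
\end{align*}
where all fields are extended by zero below the bottom. For $\alpha\in[0,1]$ we seek $\eta(t)\in H_n$ and $y(t)\in W_n\times H_n$ with $\pt\eta=\zeta$ and
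\begin{equation}\label{galerkin}
\frac d{dt}\mathfrak m_\eta(y,\tilde y)+\mathfrak c_\eta(y,\tilde y)+\mathfrak d_\eta(y,\tilde y)+A(\eta,\xi)=\alpha\int_{\Om}f_n\cdot\varphi+\alpha\int_\omega h\xi
\end{equation}
for all $\tilde y\in W_n\times H_n$. The penalty $k_n$ forces $u$ to be close to $\zeta e_3$ above the plate. For a solution we set
\[
\sE:=\tfrac12\mathfrak m_\eta(y,y)+\tfrac12\norm{\Delta\eta}^2+\Pi(\eta),\qquad\sD:=\mathfrak d_\eta(y,y),
\]
and we form $P$ and $G$ with the forces $(\alpha f_n,\alpha h)$.

\begin{lem}[Approximate solutions]\label{lem:galerkin}
For every initial value, \eqref{galerkin} has a unique global solution. It depends continuously on $\alpha$ and the initial value, and $\sE'+\sD=P$. Whenever $\eta(t)$ is confined, \eqref{control} holds with a constant independent of $n$, and
\begin{equation}\label{penalty}
\norm{\nabla u'}^2_{L^2(Z)}+\norm{\pz u}^2_{L^2(Z)}\le2\sD,\qquad
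\norm v^2_{L^2(\Op)}+\norm{(1+|\nabla\eta|)\,v_{|z=\eta}}^2\le\frac{2\sD}{n^2}.
\end{equation}
If $\eta$ is confined and $\supp\psi\subset\Om$ on a time interval, then on that interval
\begin{equation}\label{consistent}
\frac d{dt}M(\varphi,\xi)+G(\varphi,\xi)+A(\eta,\xi)=\rho(\xi),\qquad|\rho(\xi)|\le\frac Cn\,\sD\norm\xi_\infty .
\end{equation}
In particular, Lemma \ref{lem:decay} applies, with constants independent of $n$ and with $\alpha K$ in place of $K$.
\end{lem}

\begin{proof}
The forms $\mathfrak m_\eta$, $\mathfrak d_\eta$, $\mathfrak c_\eta$ depend smoothly on $\eta\in H_n$. For fixed $n$, the form $\mathfrak m_\eta$ is positive definite uniformly in $\eta$, since it controls $\norm\zeta$ and then $\norm v_{L^2(Z)}$. Because of the mollification, $\norm{\sup_z|f_n(t,\cdot,z)|}\le C(n)F(t)$, so the force term is Lipschitz in $\eta$. Thus \eqref{galerkin} is a locally Lipschitz Carath\'eodory system.

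For frozen $y$ and $\tilde y$, the derivative of $\mathfrak m_{\eta(t)}(y,\tilde y)$ is $\int_\omega\zeta\,(u\cdot\varphi-v\cdot\psi)_{|z=\eta}$. Taking $\tilde y=y(t)$ therefore gives $\sE'+\sD=P$. As $|P|\le C(n)F\sE^{1/2}$, solutions are global.

Let $\eta$ be confined. Then $u=v+\zeta e_3$ in $\Op$, so $u'=v'$ and $\pz u=\pz v$ there. This gives the first bound in \eqref{penalty}, and $\norm{u'}^2_{L^2(Z)}\le C\sD$. Integrating upward from the plate,
\[
\norm{v_{|z=\eta}}^2\le2\norm v_{L^2(\Op)}\norm{\pz v}_{L^2(\Op)}\le k_n^{-1/2}\sD .
\]
Since $|\nabla\eta|\le\kappa_n\ell$, the second bound follows.

The field $u$ is smooth and solenoidal on $Z$ and vanishes near $\partial Z$. As in \eqref{identity},
\[
\norm{u_3(\cdot,z_0)}^2=2\int_{Z\cap\{z<z_0\}}u'\cdot\nabla'u_3\le C\sD+2\int_{\Op}|v||\nabla\zeta|\le C\sD+\kappa_nk_n^{-1/2}\sD^{1/2}\norm\zeta ,
\]
where we used $\nabla'u_3=\nabla'v_3+\nabla\zeta$ in $\Op$. We have $\kappa_n^2\le k_n$, and the left-hand side equals $\norm\zeta^2$ for large $z_0$. Hence $\norm\zeta^2\le C\sD$, and then $\sup_z\norm{u_3(\cdot,z)}^2\le C\sD$. The remaining terms of \eqref{control} are bounded by \eqref{penalty} and Poincar\'e's inequality in the slices.

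If $\supp\psi\subset\Om$, then $\mathfrak m_\eta(y,\tilde y)=M(\varphi,\xi)$, $\mathfrak d_\eta(y,\tilde y)=\int_{\Om}\nabla u:\nabla\varphi$, and $\varphi=\xi e_3$ on the plate. An integration by parts gives
\[
\mathfrak c_\eta(y,\tilde y)=\int_{\Om}(u\cdot\nabla)u\cdot\varphi-\int_\omega\Big(\big(\zeta+\tfrac12v\cdot N\big)(\zeta+v_3)\Big)_{|z=\eta}\,\xi .
\]
This is \eqref{consistent} with $\rho(\xi)=\int_\omega\big((\zeta+\frac12v\cdot N)(\zeta+v_3)-\zeta^2\big)_{|z=\eta}\,\xi$. The bound for $\rho$ follows from \eqref{control} and \eqref{penalty}. Finally, $\sE-E=\frac12\norm v^2_{L^2(\Op)}\le\sD$, and \eqref{virial} follows from \eqref{consistent} and the product rule, with $\psi=0$ and $\xi=\eta(t)$.
\end{proof}

\subsection{Periodic problem}

\begin{lem}[Existence]\label{lem:degree}
Let $(f,h)$ be $T$-periodic and $\ell=\ell(0)$. For each $n$ there are $\alpha\in[0,1]$ and a confined $T$-periodic solution of \eqref{galerkin} with $\sE\le C_1\ell\alpha^2K^2$, such that $\alpha=1$ or $\min\eta=-d+a$.
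\end{lem}

\begin{proof}
Let $\Phi_\alpha$ map the initial value $X=(\eta,y)(0)$ to the value at time $T$. Letting $s\to-\infty$ in \eqref{confineddecay} and using \eqref{ell}, we see that every confined periodic solution satisfies
\begin{equation}\label{periodicbound}
\sE\le C_1\ell\alpha^2K^2,\qquad\norm\eta_\infty\le\ell/2 .
\end{equation}
Let $\mathcal U$ be the set of pairs $(\alpha,X)$ whose solution satisfies $\sE(0)<C_1\ell K^2+1$ and $-b<\eta<\ell$ on $[0,T]\times\overline\omega$. This set is bounded and relatively open. If $\Phi_\alpha(X)=X$ at a boundary point of $\mathcal U$, the solution is confined. By \eqref{periodicbound} it must then satisfy $\min\eta=-b$ with $b<\ell$, that is, $\min\eta=-d+a$. In this case we are done.

Otherwise the Brouwer degree of $\mathrm{id}-\Phi_\alpha$ on the slice $\mathcal U_\alpha$ is independent of $\alpha$, by the general homotopy invariance of the degree \cite{De}. By \eqref{periodicbound}, the only fixed point in $\mathcal U_0$ is $X=0$. For $\alpha=0$ the map $\Phi_0$ is $C^1$ and $\sE$ is nonincreasing, so solutions with small $X$ stay confined. Near $0$ the energy is comparable to $|X|^2$. Hence \eqref{confineddecay} gives $|\Phi_0^j(X)|\le C(n)e^{-c_1jT/(2\ell)}|X|$ for small $X$ and all $j$. It follows that the derivative of $\Phi_0$ at $0$ has spectral radius less than $1$, so the degree is $1$. Thus $\Phi_1$ has a fixed point in $\mathcal U_1$.
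\end{proof}

\subsection{Passage to the limit}

\begin{lem}[Compactness]\label{lem:compact}
Let $I=\R$ or $I=[0,\infty)$. For a sequence of indices $n\to\infty$, let $(\eta_n,v_n,\zeta_n)$ be confined solutions of \eqref{galerkin} on $I$, with $\alpha_n\to\alpha$ and uniformly bounded $\sE_n$. If $I=[0,\infty)$, assume that
\begin{equation}\label{data}
\eta_n(0)\to\eta_0\text{ in }\cH,\qquad\zeta_n(0)\to\eta_1\text{ in }L^2(\omega),\qquad v_n(0)\to u_0-\cL\eta_1\text{ in }L^2(Z).
\end{equation}
Then, along a subsequence, $\eta_n\to\eta$ locally uniformly on $I\times\overline\omega$ and $\sE_n\to\sE$ pointwise, where $\eta$ and $\sE$ belong to a weak solution for the forces $(\alpha f,\alpha h)$. It is $T$-periodic if the approximations are. If $d<\infty$, then $\sE=E$ a.e.
\end{lem}

\begin{proof}
In this proof constants may depend on $\ell$, the data and a compact interval $J\subset I$, but not on $n$. We write $\Omega_n:=\Omega_{\eta_n(t)}$.

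\emph{Step 1: first limits.} The energy identity and \eqref{kinetic} give $\int_J\sD_n\le C$. The functions $\eta_n$ are bounded in $L^\infty(I;\cH)\cap W^{1,\infty}(I;L^2(\omega))$. By the Arzel\`a--Ascoli theorem we may assume $\eta_n\to\eta$ in $C(J;H^1_0(\omega)\cap C(\overline\omega))$ for all $J$. Then $\eta_n(t)\rightharpoonup\eta(t)$ in $\cH$ for every $t$. Since $\sE_n$ is bounded in $W^{1,1}(J)$, Helly's theorem lets us assume $\sE_n\to\sE$ pointwise.

Consider a basic pair $(\varphi,\xi)$. The set of times at which it is admissible for $\eta(t)$ is relatively open. On each compact subinterval of this set, the pair is admissible for $\eta_n(t)$ when $n$ is large. There, \eqref{consistent} bounds the derivative of $M_n(\varphi,\xi)$ by $C(1+\sD_n+F)$. By Helly's theorem and a diagonal argument we may assume that
\begin{equation}\label{momenta}
M_n(\varphi,\xi)(t)\text{ converges for every }t\text{ and every basic pair admissible for }\eta(t).
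\end{equation}

\emph{Step 2: compactness at a fixed time.} Fix $t$ and a subsequence along which $\sD_n(t)$ is bounded. For every smooth $g$ with $-d<g<\eta(t)$, the fields $u_n$ are eventually bounded in $H^1(\Omega_g)$, with a bound independent of $g$. Let $g$ run through a sequence that tends uniformly to $\eta(t)$. After a diagonal extraction, $u_n$ converges in $L^2(\Omega_g\cap\{z>-r\})$ for all these $g$ and all $r$, and the traces $u_n(\cdot,g(\cdot))$ converge in $L^2(\omega)$.

We integrate $\pz u_n$ downward from the graph of $\eta_n$, on which $u_n=v_n+\zeta_ne_3$. By \eqref{penalty},
\[
\limsup_{n\to\infty}\Big(\norm{u_n(\cdot,g(\cdot))-\zeta_ne_3}+\norm{u_n-\zeta_ne_3}_{L^2(\Omega_g^+)}\Big)\le C\norm{\eta(t)-g}_\infty^{1/2}.
\]
Hence $\zeta_n$ converges in $L^2(\omega)$, and $u_n$ converges in $L^2(Z\cap\{|z|<r\})$ for all $r$. By \eqref{control} and \eqref{penalty}, the limit belongs to $\cV_{\eta(t)}$. Its values of $M$ on the admissible basic pairs are the limits in \eqref{momenta}. By Lemma \ref{lem:density}, the limit is therefore the same for all subsequences along which $\sD_n(t)$ is bounded.

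\emph{Step 3: strong convergence.} Fix $r$. The functions
\[
e_{nm}(t):=\norm{u_n-u_m}^2_{L^2(Z\cap\{|z|<r\})}+\norm{\zeta_n-\zeta_m}^2
\]
are uniformly bounded by the energy. Fix $L>0$. By Step 2, $e_{nm}(t)\,\mathbf 1_{\{\sD_n(t)+\sD_m(t)\le L\}}\to0$ for every $t$ as $n,m\to\infty$. The subset of $J$ where $\sD_n+\sD_m>L$ has measure at most $C/L$. By dominated convergence, $\limsup\int_Je_{nm}\le C/L$, and $L$ is arbitrary. So there is a field $u$ such that, for all $J$ and $r$,
\begin{equation}\label{strong}
u_n\to u\text{ in }L^2\big(J\times(Z\cap\{|z|<r\})\big),\qquad\zeta_n\to\pt\eta\text{ in }L^2(J\times\omega).
\end{equation}
We may assume convergence for a.e. $t$ as well. By Fatou's lemma, $\liminf\sD_n(t)<\infty$ a.e., so Step 2 shows $(u,\pt\eta)(t)\in\cV_{\eta(t)}$ for a.e. $t$. The fields $\mathbf 1_{\Omega_n}u_n$ and $\mathbf 1_{\Omega_n}\nabla u_n$ converge weakly in $L^2(J\times Z)$ to $\mathbf 1_{\Om}u$ and $\mathbf 1_{\Om}\nabla u$, as one sees by testing away from the graph of $\eta$. Thus Definition \ref{def:weak}(i) holds.

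The fields in a basic pair are bounded, with support bounded from below. Using \eqref{strong}, \eqref{Pi}, \eqref{data} and $\rho\to0$ in $L^1(J)$, we can therefore pass to the limit in \eqref{consistent}, multiplied by $\theta(t)$ and integrated. Lemma \ref{lem:test} then gives \eqref{weak}.

\emph{Step 4: energy inequality.} Let $\theta\ge0$ be smooth and supported in the interior of $J$. For $m\le n$ we use $\xi=\theta(\eta_n-\eta_m)\in H_n$ and $\psi=0$ in \eqref{consistent}. By \eqref{Mest} and \eqref{Gest},
\[
\Big|\int_J\theta\,A(\eta_n,\eta_n-\eta_m)\,dt\Big|\le C\Big(\norm{\eta_n-\eta_m}_{C(J;H^1\cap L^\infty)}+\norm{\zeta_n-\zeta_m}_{L^2(J\times\omega)}\Big).
\]
Let first $n\to\infty$ and then $m\to\infty$. The right-hand side vanishes in the limit, and so does the contribution of $\Pi'$, by \eqref{Pi}. Hence $\int\theta\norm{\Delta\eta_n}^2\to\int\theta\norm{\Delta\eta}^2$.

By \eqref{strong}, \eqref{penalty} and the weak continuity of $\Pi$, all other parts of $\int\theta\sE_n$ converge too, except possibly the kinetic energy in $Q$. Since $u_n\rightharpoonup u$ in $L^2(J\times Q)$, we obtain
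\[
\int\theta\,(\sE-E)=\lim_{n\to\infty}\frac12\int\theta\,\norm{u_n-u}^2_{L^2(Q)} .
\]
So $\sE\ge E$ a.e., with equality if $d<\infty$. Weak convergence of the gradients and Poincar\'e's inequality in the slices of $Q$ give
\[
\liminf_{n\to\infty}\int\theta\sD_n\ge\int\theta D+\liminf_{n\to\infty}\int\theta\norm{\nabla(u_n-u)}^2_{L^2(Q)}\ge\int\theta\big(D+2\lambda(\sE-E)\big).
\]
The fields $u_n$ are bounded in $L^2(J;L^\infty_zL^2_x)$ by \eqref{control}. Approximating $f$ by bounded functions of compact support, we deduce from \eqref{strong} that $P_n\to P$ in $L^1(J)$. Now let $\theta$ increase to $\mathbf 1_{(s,t)}$. The identity $\sE_n(t)+\int_s^t\sD_n=\sE_n(s)+\int_s^tP_n$ then yields \eqref{energy}. Finally, if $I=[0,\infty)$, then \eqref{data} implies $\sE(0)=E_0$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:anydepth}]
(i) Since $\eta\ge-d+a$, the solution is confined wherever $\norm\eta_\infty\le\ell$. So Lemmas \ref{lem:decay} and \ref{lem:confinement} apply for every $\ell\ge1$, in view of \eqref{onesided}. If $\sE(s)\le R$, they give for all $t\ge s$
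\[
\sE(t)\le3e^{-c_1(t-s)/\ell(R)}R+C_1\ell(R)K^2\le3e^{-c_1(t-s)/\ell(R)}R+\tfrac18R+\mathcal K,
\]
where $\mathcal K:=C(K^2+K^4)$ and we used Young's inequality. Consequently,
\begin{equation}\label{step}
\sE(t)\le4R+\mathcal K\quad\text{for }t\ge s,\qquad\sE(t)\le\tfrac14R+\mathcal K\quad\text{for }t\ge s+c_1^{-1}\ell(R)\log24 .
\end{equation}
Put $R_j:=4^{-j}E_0+2\mathcal K$, $t_0:=0$ and $t_{j+1}:=t_j+c_1^{-1}\ell(R_j)\log24$. By induction, $\sE(t_j)\le R_j$ as long as $t_j<T_*$. Hence
\[
\sE(t)\le4^{1-j}E_0+9\mathcal K\qquad\text{for }t\ge t_j .
\]
Since $\ell(R_j)\le C(1+K^2+2^{-j}\sqrt{E_0})$, we have $t_j\le C\sqrt{E_0}+Cj(1+K^2)$. Given $t$, we take for $j$ the integer part of $(t-C\sqrt{E_0})_+/(C(1+K^2))$ and obtain \eqref{decay}.

(ii) Take $\ell=\ell(0)$ and the solutions from Lemma \ref{lem:degree}. Along a subsequence, $\alpha_n\to\alpha$ and the same alternative occurs for all $n$. Lemma \ref{lem:compact} gives a confined $T$-periodic weak solution for $(\alpha f,\alpha h)$ with
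\[
E\le\sE\le C_1\ell(0)\alpha^2K^2\le C_1C_2\,\alpha^2(K^2+K^4).
\]
Either $\alpha=1$ or, by uniform convergence, $\min\eta=-d+a<0$. In the second case $\eta\ne0$, so the energy bound forces $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
We apply Theorem \ref{thm:anydepth}(ii) with $a=1$. The energy bound gives $\norm\eta_\infty\le C(1+K^2)$. If $C_0$ is large, this is less than $d-1$. The alternative $\min\eta=-d+1$ is then impossible, so $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $a=1$ and consider any weak solution. As long as $\eta\ge-d+1$, Theorem \ref{thm:anydepth}(i) gives $\norm\eta_\infty\le C(1+K^2+\sqrt{E_0})$. This bound also holds at $t=0$, and it is less than $d-1$ if $C_0$ is large. By continuity, $\eta>-d+1$ on all of $[0,T_*)$, and \eqref{decay} follows.

To construct a solution, let $\ell:=\ell(E_0+1)$. If $C_0$ is large, then $d\ge\ell+1$, so $b=\ell$ and $\eta_0$ is confined. Lemma \ref{lem:density}, applied to $u_0-\cL\eta_1$, provides initial values for \eqref{galerkin} that satisfy \eqref{data}. For large $n$ they have $\sE_n(0)\le E_0+1$. By Lemmas \ref{lem:galerkin} and \ref{lem:confinement}, the corresponding solutions with $\alpha=1$ stay confined for all $t\ge0$, and \eqref{confineddecay} bounds their energy uniformly. Lemma \ref{lem:compact} yields a weak solution on $[0,\infty)$.
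\end{proof}

\begin{rem}\label{rem:depth}
A condition on the depth cannot be avoided in Theorem \ref{thm:periodic}. Let $d<\infty$, $\Pi=0$ and $f=0$. Fix $\bar\eta\in\cD$ with $\min\bar\eta=-1$ and put $h:=d\,\Delta^2\bar\eta$, so that $K=d\norm{\Delta^2\bar\eta}$. This load does no work over a period. For a periodic weak solution, \eqref{energy} therefore gives $D=0$, so $u=0$ and $\pt\eta=0$. Testing \eqref{weak} with liftings gives $\eta=d\bar\eta$, which contradicts $\eta>-d$. Thus no periodic solution without contact exists, although $K$ is only a fixed multiple of $d$.
\end{rem}

\end{document}
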